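# Hénon maps that are not pruned horseshoes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove the Braid Type Conjecture of de Carvalho and Hall. For an open set of parameters, including dissipative maps of both orientations, the Hénon map has exponentially many periodic orbits whose braid types do not occur in Smale's horseshoe. Such orbits can be pseudo-Anosov, and they can be attracting. On the same open set the Pruning Front Conjecture fails, even after taking limits of prunings and collapsing all continua of zero entropy. The proofs use no numerical computation.

## 1. Introduction

Consider the Hénon maps
$$H_{a,b}(x,y)=(a-x^2-by,\;x),\qquad \det DH_{a,b}=b\ne0 .$$
Let $F_+$ be Smale's horseshoe and $F_-$ its orientation-reversing version (see §3).

Periodic orbits $Q$ of $f$ and $Q'$ of $g$ have the same *braid type* if there is a homeomorphism $k$ with $k(Q)=Q'$ such that $k^{-1}gk$ is isotopic to $f$ relative to $Q$. We allow $k$ to reverse orientation, which only strengthens our results. The braid type does not change when we pass between the plane and an invariant closed disc containing the orbit in its interior. Nor does it change when the orbit is continued, with constant period, along an isotopy [3]. An orbit of $H_{a,b}$ is *of horseshoe type* if it has the braid type of an orbit of $F_{\operatorname{sign}b}$.

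Cvitanović, Gunaratne and Procaccia [5] proposed that Hénon maps are partially formed horseshoes. De Carvalho [6] formalized this with *pruning isotopies*. Such an isotopy is supported in an open invariant set, makes that set wandering, and leaves the rest of the nonwandering set unchanged. The *pruning family* is the $C^0$ closure of the set of maps obtained from the horseshoe by finitely many prunings. De Carvalho and Hall [7] formulated two conjectures; we follow the wording in [2] and [16].

**Braid Type Conjecture.** Every periodic orbit of a Hénon map is of horseshoe type.

**Pruning Front Conjecture.** Up to semiconjugacy, every Hénon map belongs to the pruning family.

### Previous results

Ishii [12] proved a pruning front theorem for Lozi maps. Mendoza [16] proved the Pruning Front Conjecture on two open sets of hyperbolic Hénon parameters. Boroński and Štimac [2] proved its symbolic form on the Wang–Young parameter set, where $|b|$ is very small. The Braid Type Conjecture is recorded as open in [8], and I know of no earlier counterexample to either conjecture.

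Dullin, Meiss and Sterling [11], following Moser, studied a change of sign of the twist at the elliptic fixed point when $b=1$. They observed numerically that it creates additional rotational orbits. This change of sign is the source of our examples.

### New results

Put $I_+=(9/16,\,5/4)$, $I_-=(5/8,\,3/4)$, $d_+=1$ and $d_-=2$.

**Theorem A.** *Fix a sign. Let $a_0\in I_\pm$ be transcendental, or rational with reduced denominator not a power of $2$; for example, $a_0=2/3$. There are a neighbourhood $U$ of $(a_0,\pm1)$ and constants $\kappa,N_0>0$ with the following property. For all $(a,b)\in U$ and $N\ge N_0$, the map $H_{a,b}$ has at least $e^{\kappa N}$ hyperbolic orbits of period $d_\pm N$ that are not of horseshoe type. For the sign $+$ and prime $N$, these orbits have pseudo-Anosov braid type.*

The words "up to semiconjugacy" need some restriction, since every map factors onto a point. We allow monotone semiconjugacies (those with connected fibres) in either direction, provided that on the Hénon side they collapse only zero-entropy dynamics.

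To state this precisely, extend plane homeomorphisms to $S^2=\mathbb R^2\cup\{\infty\}$. Following de Carvalho and Paternain [9], call two points *zero-entropy equivalent* for $H$ if they lie in a continuum $K$ whose Bowen entropies $h(H,K)$ and $h(H^{-1},K)$ both vanish.

Let $\mathcal B_\pm$ be the uniform closure, among maps of $S^2$, of the plane homeomorphisms all of whose periodic orbits have braid types of $F_\pm$. A pruning isotopy is stationary on the surviving periodic orbits, so $\mathcal B_\pm$ contains the pruning family of $F_\pm$.

**Theorem B.** *Let $(a,b)\in U$, $H=H_{a,b}$ and $g\in\mathcal B_\pm$. There is no homeomorphism $\varphi$ of a compact metric space $X$ with continuous monotone surjections $P,P':S^2\to X$ such that*

1. *$PH=\varphi P$, $\;P'g=\varphi P'$ and $P(\infty)=P'(\infty)$;*
2. *points in the same fibre of $P$ are zero-entropy equivalent for $H$.*

Thus neither $H$ nor its zero-entropy quotient is even a monotone factor of a pruned horseshoe, by a factor map respecting infinity.

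**Theorem C.** *For every $b<1$ close enough to $1$, there is an interval of values of $a$ for which $H_{a,b}$ has an attracting periodic orbit whose braid type is pseudo-Anosov and not of horseshoe type.*

The size of $U$ is not estimated. We do not decide the conjectures for small $|b|$ or at Hénon's classical parameters.

### Method

Mendoza [17] studies forcing by homoclinic orbits. Dynamics that has no bigons relative to an orbit is forced by that orbit, and in the horseshoe the forced dynamics can be read from the unimodal order. We also use forcing, here as an obstruction: we find Hénon orbits that force something the unimodal order forbids.

The only forced dynamics we need is one fixed point and its linking number (§2). The unimodal order gives an inequality between linking numbers (§3). Near an elliptic point with reversed twist, all strand crossings have the same sign, so none can be cancelled across a bigon, and the opposite inequality holds (§4). In §5 we construct a hyperbolic set on most of whose periodic orbits this inequality is strict. No theorem of [17] is used in the proofs.

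## 2. Relative rotation and a forced fixed point

Let $g$ be an orientation-preserving embedding of a closed disc $D\subset\mathbb C$ into $\mathbb C$. On pairs of distinct points, the map
$$(x,y)\mapsto\frac{g(x)-g(y)}{x-y}\in\mathbb C^*$$
is null-homotopic. It therefore has a continuous argument $2\pi\Theta_g$, and $\Theta_g$ is unique up to an additive integer.

Suppose $g(D)=D$. For distinct periodic points with common period $N$, define the *relative rotation rate* (cf. [22])
$$\rho_g(x,y)=\frac1N\sum_{n=0}^{N-1}\Theta_g(g^nx,g^ny)\in\frac1N\mathbb Z .$$
It is the mean winding of the difference vector along an isotopy from the identity to $g$. The rates are defined up to one common additive integer.

An orientation-preserving conjugacy $k$ changes $\Theta_g$ by the coboundary of $\Theta_k$ and an integer, so it preserves the rates. A reflection changes their sign. If $z\in\partial D$ is fixed, then $\rho_g(x,z)\in\mathbb Z$, because for a round disc $\arg(x-z)$ has a continuous branch on $D\setminus\{z\}$.

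The next lemma is an elementary case of the Nielsen theory of linking numbers (cf. [15]).

**Lemma 1.** *Let $f,g$ be orientation-preserving homeomorphisms of closed discs, and suppose $f$ has exactly one fixed point $p$. Let $Q$ be an interior orbit of $f$ of period $q\ge2$, with the same braid type as an orbit of $g$ via $k$. Then there are a fixed point $z$ of $g$, a sign $\sigma$ and an integer $m$ such that, for all distinct $x,y\in Q$,*
$$\rho_g(kx,ky)=\sigma\rho_f(x,y)+m,\qquad \rho_g(kx,z)=\sigma\rho_f(x,p)+m .$$

*Proof.* Take an isotopy $(g_s)$ relative to $Q$ from $f$ to $k^{-1}gk$, and choose $\Theta_{g_s}$ continuously in $s$. For $x,y\in Q$, the rate $\rho_{g_s}(x,y)\in\frac1q\mathbb Z$ is continuous in $s$, hence constant.

The set $Y=\{(s,z):g_s(z)=z\}$ is compact and misses $[0,1]\times Q$. The function $(s,z)\mapsto\rho_{g_s}(x,z)\in\frac1q\mathbb Z$ is continuous on $Y$ and independent of $x\in Q$. Its level set $Y_0$ through $(0,p)$ is therefore open and closed in $Y$.

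By homotopy invariance, the fixed point index of the slice of $Y_0$ at time $s$ does not depend on $s$. At $s=0$ it equals $1$, by the Lefschetz theorem. So the slice at $s=1$ is nonempty. Conjugating by $k$ gives the result. ∎

## 3. An inequality for the horseshoe

We use the usual model of $F_+$ on a closed disc. It is the end of an isotopy that stretches a rectangle horizontally, squeezes it vertically, and then turns its right part counterclockwise through a half turn to lie above its left part. Put $F_-=RF_+$, where $R$ is the reflection in the horizontal axis of the rectangle. The interior periodic points of $F_\pm$ are a sink, to the left of the rectangle, and the periodic points of the invariant Cantor set.

Let $T(\xi)=1-|2\xi-1|$ be the tent map. To a periodic point $x$ of the Cantor set, associate the periodic $T$-orbit $(\xi_n)$ with the same itinerary. This correspondence is bijective and preserves horizontal order.

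Let $y\neq x$ correspond to $(\eta_n)$. The difference $T\xi-T\eta$ has the sign of $(\xi-\eta)(1-\xi-\eta)$. So the horizontal order of the two points is reversed at step $n$ exactly when $\chi(\xi_n,\eta_n)=1$, where
$$\chi(\xi,\eta)=\mathbf 1[\xi+\eta>1].$$

During the isotopy defining $F_+$, each reversal contributes one net counterclockwise passage of the difference vector through the vertical. A pair whose order is preserved contributes none. Since $F_-^2=(RF_+R)F_+$, the passages for $F_-^2$ are counterclockwise at even steps and clockwise at odd steps. Writing $\langle\cdot\rangle$ for the average over $n$, we obtain
$$\rho_{F_+}(x,y)=\tfrac12\langle\chi(\xi_n,\eta_n)\rangle,\qquad
\rho_{F_-^2}(x,y)=\langle(-1)^n\chi(\xi_n,\eta_n)\rangle. \tag{1}$$

**Proposition 2.** *Let $G$ be $F_+$ or $F_-^2$, with rates normalized by (1), and let $z$ be a fixed point of $G$. One of the following holds for all distinct periodic points $x,y\ne z$ of the Cantor set:*

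- *$(0)$ $\;\rho_G(x,z)\in\mathbb Z$;*
- *$(+)$ $\;0\le\rho_G(x,z)\le\frac12$ and $\rho_G(x,y)\le\rho_G(x,z)$;*
- *$(-)$ $\;-\frac12\le\rho_G(x,z)\le0$ and $\rho_G(x,y)\ge\rho_G(x,z)$.*

*Proof.* Case $(0)$ holds for boundary fixed points. It also holds for the sink and for the point with tent coordinate $0$, since no orbit crosses them. Otherwise let $(\nu_n)$ be the tent orbit of $z$.

If $G=F_-^2$ and $\nu_n=2/3$, then
$$\chi(\xi_n,2/3)=\mathbf 1[\xi_n>2/3]+\mathbf 1[\xi_{n+1}>2/3].$$
The alternating average vanishes, so $(0)$ holds again.

We claim that $(+)$ holds in these two cases:

- $G=F_+$ and $\nu_n=2/3$. Put $\epsilon_n=1$.
- $G=F_-^2$ and $(\nu_0,\nu_1)=(4/5,2/5)$. Put $\epsilon_n=(-1)^n$.

The only remaining case is $G=F_-^2$ with $(\nu_0,\nu_1)=(2/5,4/5)$. It then satisfies $(-)$, by shifting $n$ by one.

The bounds $0\le\rho_G(x,z)\le\frac12$ are clear in the first case. In the second they follow from
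$$\mathbf 1[\xi_{2j}>1/5]-\mathbf 1[\xi_{2j+1}>3/5]\in\{0,1\}.$$

In both cases, $\epsilon_n$ is the sign of $\nu_n-\frac12$. Let $V_n=1$ if $\xi_n$ lies between $\eta_n$ and $\nu_n$, and let $V_n=0$ otherwise. We show that
$$\delta_n:=\epsilon_n\big(\chi(\xi_n,\eta_n)-\chi(\xi_n,\nu_n)\big)\le V_{n+1}-V_n. \tag{2}$$
The value of $V$ changes precisely when exactly one of the two orders is reversed, that is, when $\delta_n\neq0$. As $|\delta_n|\le1$, it suffices to show that $V_n=1$ and $\delta_n\ne0$ imply $\delta_n=-1$.

Suppose $\nu_n>\frac12$. The order $\nu_n<\xi_n<\eta_n$ would make both values of $\chi$ equal to $1$. Hence $\eta_n<\xi_n<\nu_n$, and monotonicity of $\chi$ gives $\delta_n=-1$.

Suppose $\nu_n<\frac12$. The order $\eta_n<\xi_n<\nu_n$ would make both values equal to $0$. Hence $\nu_n<\xi_n<\eta_n$, and again $\delta_n=-1$.

This proves (2). Averaging it and using (1) gives $\rho_G(x,y)\le\rho_G(x,z)$. ∎

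## 4. Discs with reversed twist

Fix a sign, let $a\in I_\pm$, and put $H=H_{a,\pm1}$ and $f=H^{d_\pm}$. Then $f$ preserves area and orientation. Orbits of $H_{a,b}$ correspond to sequences satisfying
$$x_{j+1}+bx_{j-1}=a-x_j^2. \tag{3}$$

The degenerate values $9/16$ and $5/8$ in the next lemma are known [10, 11]. The sign of the twist is essential here, so we give the computation.

**Lemma 3.** *The map $f$ has a fixed point $p$, of period $d_\pm$ under $H$, and a real-analytic coordinate $\zeta\in\mathbb C$ centred at $p$, with constant Jacobian, in which*
$$f(\zeta)=\zeta e^{i(\alpha+\tau|\zeta|^2)}+O(|\zeta|^4),\qquad 0<\alpha<\pi,\quad\tau>0. \tag{4}$$

*Proof.* In both cases below, the eigenvalues are $e^{\pm i\alpha}$ with $\alpha\in(\pi/2,2\pi/3)$. There is no resonance of order at most four, so the Birkhoff normal form (4) exists for some real $\tau$ [21]. The coordinate $\zeta$ may reverse orientation. Multiplying $\zeta$ by a nonzero complex constant does not change the sign of $\tau$. We compute modulo terms of order four.

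*The case $b=1$.* Put $c=1-\sqrt{1+a}\in(-\frac12,-\frac14)$ and $p=(-c,-c)$. Then $\cos\alpha=c$. By (3), the function $u=x+c$ satisfies
$$u\circ f+u\circ f^{-1}-2cu=-u^2.$$
Normalize $\zeta$ so that
$$u=\zeta+\bar\zeta+u_0|\zeta|^2+u_2\zeta^2+\bar u_2\bar\zeta^2+u_3\zeta^2\bar\zeta+\cdots. \tag{5}$$
The coefficients of $|\zeta|^2$, $\zeta^2$ and $\zeta^2\bar\zeta$ give
$$u_0=-\frac1{1-c},\qquad u_2=\frac1{2(1-c)(1+2c)},\qquad \tau\sin\alpha=u_0+u_2 .$$
Hence
$$\tau\sin\alpha=-\frac{1+4c}{2(1-c)(1+2c)}>0 .$$

*The case $b=-1$.* Put $s=\sqrt a$ and $p=(s,-s)$. The trace of $Df(p)$ is $2-4a$, so $\sin(\alpha/2)=s$. By (3), the functions $u=x-s$ and $w=x\circ H+s$ satisfy
$$w-w\circ f^{-1}=-2su-u^2,\qquad u\circ f-u=2sw-w^2.$$
Let $S(\zeta)=\zeta e^{i(\alpha+\tau|\zeta|^2)/2}$, $W=w\circ S^{-1}$ and $\Delta\phi=\phi\circ S-\phi\circ S^{-1}$. The equations become
$$\Delta W=-2su-u^2,\qquad \Delta u=2sW-W^2 .$$
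The operator $\Delta$ multiplies $\zeta^j\bar\zeta^k$ by $2i\sin\big((j-k)(\alpha+\tau|\zeta|^2)/2\big)$. With $u$ as in (5), the linear terms give
$$W=i(\zeta-\bar\zeta)+w_0|\zeta|^2+w_2\zeta^2+\bar w_2\bar\zeta^2+w_3\zeta^2\bar\zeta+\cdots.$$
The quadratic terms give $u_0=-1/s$, $w_0=1/s$, and
$$2iw_2\sin\alpha=-2su_2-1,\qquad 2iu_2\sin\alpha=2sw_2+1 .$$
It follows that
$$u_2+w_2=\frac{s}{\sin^2\alpha-s^2}=\frac1{s(3-4a)}.$$
The coefficients of $\zeta^2\bar\zeta$ in the two equations give
$$2s(u_3+iw_3)=\tau\cos\tfrac\alpha2-2(u_0+u_2)=-\tau\cos\tfrac\alpha2-2(w_0-w_2).$$
Therefore
$$\tau\cos\tfrac\alpha2=u_0-w_0+u_2+w_2=\frac{8a-5}{s(3-4a)}>0.\qquad∎$$

We now work in the coordinate $\zeta$. Write $f(\zeta)=\zeta e^{L(\zeta)}$, where
$$L=i(\alpha+\tau|\zeta|^2)+E,\qquad E=O(|\zeta|^3),\quad DE=O(|\zeta|^2).$$
For $0\le t\le1$, put $f_t(\zeta)=\zeta e^{tL(\zeta)}$. Uniformly in $t$, we have $Df_t=e^{it\alpha}(\mathrm{Id}+O(|\zeta|^2))$. So the $f_t$ are $C^1$ embeddings of a fixed small disc.

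The angular velocity of this isotopy at time $t$ is $\Omega_t=(\operatorname{Im}L)\circ f_t^{-1}$. Its radial derivative is $2\tau|\zeta|+O(|\zeta|^2)$. Hence there is a round disc $B$ about $0$ on which, for every $t$,
$$0<\Omega_t<\pi,\quad\text{and }\Omega_t\text{ increases strictly along each ray.} \tag{6}$$

By Moser's twist theorem [21], $p$ is surrounded by arbitrarily small smooth invariant circles. They are graphs over the angle and have distinct irrational rotation numbers. Let $D$ be the closed disc bounded by one of them, so small that $f_t(D)\subset B$ for all $t$. For the sign $-$, also require $D\cap H(D)=\emptyset$.

Extend the isotopy on $D$ by $f_{n+t}=f_t\circ f^n$, and use it to normalize $\rho_f$. By (6), $p$ is the only fixed point in $D$, and every other periodic point $x\in D$ satisfies
$$0<\rho_f(x,p)<\tfrac12. \tag{7}$$

Call a periodic orbit in $\operatorname{int}D\setminus\{p\}$ *unordered* if it contains distinct points $x,y$ such that $f_t(x)$ and $f_t(y)$ lie on a common ray from $0$ for some $t\geq0$.

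**Proposition 4.** *An unordered orbit of $f$ does not have the braid type of any orbit of $F_+$ or of $F_-^2$. If its period is prime, its braid type is pseudo-Anosov.*

*Proof.* Label $x,y$ so that the periodic curve $w(t)=f_t(y)/f_t(x)$ meets $(1,\infty)$. This curve avoids $0$ and $1$.

Whenever $w(t)\in(1,\infty)$, both one-sided derivatives of $\arg w$ are positive, by (6). So every meeting with this ray is a counterclockwise crossing, and $w$ has positive winding number about $1$. Since $f_t(y)-f_t(x)=f_t(x)(w(t)-1)$, we get
$$\rho_f(x,y)>\rho_f(x,p). \tag{8}$$

Suppose the orbit has the braid type of an orbit of $G\in\{F_+,F_-^2\}$. Take $z$ and $\sigma$ from Lemma 1. By (7), $\rho_G(kx,z)\in\sigma\cdot(0,\frac12)+\mathbb Z$. Only alternative $(\sigma)$ of Proposition 2 is compatible with this, and it gives
$$\rho_f(x,y)-\rho_f(x,p)=\sigma\big(\rho_G(kx,ky)-\rho_G(kx,z)\big)\le0 .$$
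This contradicts (8).

An orbit of prime period in the disc is irreducible, so it is pseudo-Anosov or has the braid type of a rigid rotation [3]. For a rigid rotation, all relative rotation rates are equal, including those involving the centre. Lemma 1 and (8) exclude this case. ∎

## 5. A mixing hyperbolic set in the disc

By (3), a bounded two-sided orbit, real or complex, satisfies
$$M^2\le|a|+(1+|b|)M,\qquad\text{where } M=\sup_j|x_j|. \tag{9}$$

**Lemma 5.** *Suppose that $a$ is transcendental over $\mathbb Q(b)$, or that $b=\pm1$ and $a$ is rational with an odd prime $\ell$ dividing its reduced denominator. Then no fixed point of any iterate of $H_{a,b}$ has eigenvalue $1$.*

*Proof.* Otherwise there are a periodic solution $(x_j)$ of (3) and a nonzero periodic sequence $(v_j)$ with
$$v_{j+1}+bv_{j-1}=-2x_jv_j. \tag{10}$$

In the first case, apply a field automorphism of $\mathbb C$ that fixes $b$ and adds a large integer to $a$. Then (9) gives $M=O(|a|^{1/2})$, and (3) gives $|x_j|^2\ge|a|-(1+|b|)M$. So $2|x_j|>1+|b|$ for every $j$. This contradicts (10) at an index maximizing $|v_j|$.

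In the second case, extend the $\ell$-adic absolute value to $\mathbb C$. For this absolute value, $|a|>1$ and $M^2\le\max(|a|,M)$, so $M<|a|$. Thus $|2x_j|^2=|a|>1$ for every $j$. By the ultrametric inequality, (10) again fails at an index maximizing $|v_j|$. ∎

**Lemma 6** (Ushiki [23]). *A stable and an unstable manifold of saddle periodic points of a Hénon map cannot share an arc.*

*Proof.* Their complexifications are injectively immersed copies of $\mathbb C$. If they share an arc, they are open subsets of one connected component $\mathcal R$ of the space of germs of smooth complex curves in $\mathbb C^2$. This component is a Riemann surface containing $\mathbb C$, so it is $\mathbb C$ or the sphere.

It is not the sphere, because it maps nontrivially and holomorphically to $\mathbb C^2$. Hence both copies of $\mathbb C$ equal $\mathcal R$. Every point of this entire curve then has a bounded two-sided orbit. This contradicts (9) and Liouville's theorem. ∎

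**Proposition 7.** *For $a=a_0$ as in Theorem A, the set $\operatorname{int}D\setminus\{p\}$ contains a locally maximal hyperbolic Cantor set $\Lambda$ on which $f$ is topologically mixing.*

*Proof.* **Step 1: a heteroclinic cycle.** Use the coordinates $\theta=\arg\zeta/2\pi$ and $r=|\zeta|^2$. On the annulus between $\partial D$ and a smaller Moser circle, $f$ is an area-preserving twist map. Extend it to an exact twist map of the cylinder, with generating function $h$, so that $r=-\partial_1h(\theta,\theta')$ and $r'=\partial_2h(\theta,\theta')$.

An orbit is *minimal* if it minimizes $\sum h(\theta_j,\theta_{j+1})$ under finitely supported variations. Fix a reduced fraction $m/n$ strictly between the two boundary rotation numbers. We use the following facts from Aubry–Mather theory [1, 13, 14].

- Minimal periodic orbits of rotation number $m/n$ exist. They have period $n$, lie inside the annulus, and their points have distinct angles.
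- Minimal orbits have no conjugate points: no nonzero iterate takes the vertical direction to the vertical direction.
- At a minimal periodic point as above, $\operatorname{tr}Df^n\ge2$.
- Minimal periodic points of rotation number $m/n$ that are neighbours in the angular order are joined by minimal heteroclinic orbits.

By Lemma 5, these periodic points are finitely many saddles with positive eigenvalues. Their unstable directions are not vertical, by the second fact. Number them cyclically as $z_1,\dots,z_K$, where $K\ge n\geq 3$. For the map $f^n$, each intersection $W^u(z_i)\cap W^s(z_{i+1})$ contains a point $w$ whose $f$-orbit is minimal.

**Step 2: the manifolds cross at $w$.** By a *crossing* we mean an intersection of finite odd multiplicity. Iterating backwards, assume $w$ is so close to $z_i$ along $W^u(z_i)$ that this curve is locally a graph $r=r^u(\theta)$. A transverse intersection is a crossing. If the intersection is tangential, then $W^s(z_{i+1})$ is also locally a graph, $r=r^s(\theta)$.

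Let $(\theta_j)$ be the lifted angles along the orbit of $w$. For $t$ near $\theta_0$, let $\theta_j(t)$ be the lifted angle of $f^j(t,r^u(t))$ when $j\le0$, and of $f^j(t,r^s(t))$ when $j\ge0$. Both $\theta_j(t)-\theta_j$ and $\theta_j'(t)$ decay exponentially in $|j|$. So the series
$$\Phi(t)=\sum_{j\in\mathbb Z}\big[h(\theta_j(t),\theta_{j+1}(t))-h(\theta_j,\theta_{j+1})\big]$$
can be differentiated term by term. The result telescopes to $\Phi'=r^u-r^s$.

Truncating the variation and using minimality gives $\Phi\ge0=\Phi(\theta_0)$. The function $\Phi'$ is analytic, and by Lemma 6 it is not identically zero. It therefore has a zero of odd order at $\theta_0$.

**Step 3: transversality.** We use an argument of Churchill and Rod [4]. Let $z,z',z''$ be among the $z_i$. Suppose that $W^u(z)$ crosses $W^s(z')$, and $W^u(z')$ crosses $W^s(z'')$, at points other than $z'$. We show that $W^u(z)$ meets $W^s(z'')$ transversally at infinitely many points.

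By Moser's normal form [18], there are analytic coordinates at $z'$ in which
$$f^n(u,v)=(\lambda(J)u,\;v/\lambda(J)),\qquad J=uv,\quad\lambda(0)>1 .$$
After iteration, the two crossings are at points $(0,v_0)$ and $(u_0,0)$ of the chart. Along the two crossing arcs, $J$ vanishes to odd orders $k$ and $l$. So the arcs can be parametrized by $J$, with $v=\tilde v(J^{1/k})$ on the first and $u=\tilde u(J^{1/l})$ on the second. Here $\tilde u,\tilde v$ are analytic, $\tilde u(0)=u_0$ and $\tilde v(0)=v_0$.

The image of the first arc under $f^{nj}$ meets the second at a small value $J$, of the same sign as $u_0v_0$, when
$$j\log\lambda(J)+\log|J|-\log\big|\tilde u(J^{1/l})\,\tilde v(J^{1/k})\big|=0 .$$
Substitute $J=u_0v_0\lambda(0)^{-j}e^t$. As $j\to\infty$, the left side converges to $t$ in $C^1([-1,1])$. For every large $j$ it has a simple zero, which is a transverse intersection.

**Step 4: mixing.** Apply Step 3 repeatedly around the cycle. Since $f(z_1)$ is one of the $z_i$, we get a transverse intersection point $w'\in W^u(z_1)\cap W^s(f(z_1))$. It lies in the open invariant annulus.

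By the Birkhoff–Smale theorem [20], $z_1$ and $w'$ lie in a transitive, locally maximal hyperbolic Cantor set $\Lambda$ in that annulus. Its mixing components are closed and are preserved by $f^n$. The component containing $w'$ therefore contains both $z_1$ and $f(z_1)$. Since $f$ permutes the components cyclically, there is only one. ∎

## 6. Proofs of Theorems A and C

### Proof of Theorem A

The mixing set $\Lambda$ has orbits of every large period. Choose $x_*,y_*\in\Lambda$ with different prime periods $q_1,q_2$. By (7), their rates about $p$ are nonintegral elements of $\frac1{q_1}\mathbb Z$ and $\frac1{q_2}\mathbb Z$. These rates are therefore different.

Over some finite time, the lifted angles of $f_t(x_*)$ and $f_t(y_*)$ thus increase by amounts that differ by more than $2\pi$. The same holds for all $x\in V$ and $y\in V'$, where $V,V'$ are small disjoint neighbourhoods of $x_*,y_*$ in $\Lambda$. So every periodic orbit meeting both $V$ and $V'$ is unordered.

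The map $f|_\Lambda$ is conjugate to a mixing subshift of finite type, of entropy $h_0>0$. Its number of points of least period $N$ is asymptotic to $e^{h_0N}$. The orbits missing $V$ form a proper subshift, which has smaller entropy, and likewise for $V'$. Hence, for any fixed $\kappa\in(0,h_0)$ and all large $N$, at least $e^{\kappa N}$ orbits of period $N$ are unordered.

For $(a,b)$ in a small ball $U$ about $(a_0,\pm1)$, the set $\Lambda$ has a hyperbolic continuation $\Lambda_{a,b}$ for $H_{a,b}^{d_\pm}$. The conjugacies depend continuously on the parameters, so all its periodic orbits keep their braid types. For the sign $+$, Proposition 4 now gives the theorem.

For the sign $-$, take $U$ so small that $\Lambda_{a,b}$ is disjoint from its image under $H_{a,b}$. If $Q$ continues an unordered orbit of period $N$, then $Q\cup H_{a,b}(Q)$ is an orbit of $H_{a,b}$ of period $2N$. If it had a braid type of $F_-$, squaring the isotopy would give $Q$ a braid type of $F_-^2$. This contradicts Proposition 4. ∎

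### Proof of Theorem C

Fix $b\in(0,1)$ with $(a_0,b)\in U$, and write $H_a=H_{a,b}$. Take an orbit $Q$ of $H_{a_0}$ from Theorem A with odd prime period $q$. Consider the semialgebraic set
$$Y=\{(a,z): z\text{ has least period }q\text{ under }H_a\}.$$

This set is closed. Otherwise points $(a_j,z_j)\in Y$ converge to some $(a,z)$ with $z$ fixed. Let $v$ be a limit of the unit vectors in the directions $H_{a_j}(z_j)-z_j$, and let $A=DH_a(z)$. The $q$ successive differences around each orbit sum to zero, so $(I+A+\dots+A^{q-1})v=0$. Then $A$ has a nonreal eigenvalue of modulus one, contrary to $\det A=b<1$.

By (9), the projection of $Y$ to the $a$-axis is proper. Its fibres are finite, because bounded complex algebraic sets are finite. Summing (3) over a period gives $a\ge-(1+b)^2/4$ on $Y$.

Let $C$ be the component of $Y$ through a point of $\{a_0\}\times Q$. It is path connected and open in $Y$, and the braid type is constant on it. It is not a point, since $Q$ is hyperbolic. Let $(a_1,z_1)$ minimize $a$ on $C$.

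For $a$ slightly below $a_1$, the map $H_a^q$ has no fixed point near $z_1$. So $z_1$ has index zero for $H_{a_1}^q$, and its eigenvalues are $1$ and $b^q$.

A small connected neighbourhood of $(a_1,z_1)$ in $C$ projects onto a nondegenerate interval. Choose $a$ in this interval, close to $a_1$ and transcendental over $\mathbb Q(b)$. Then $H_a^q$ has fixed points near $z_1$. They are nondegenerate by Lemma 5, and their indices sum to zero.

One of them has index $+1$, so its eigenvalues satisfy $(1-\lambda_1)(1-\lambda_2)>0$. These eigenvalues are real and close to $1$ and $b^q$ respectively. Both therefore lie in $(0,1)$. The orbit is attracting, and it persists for nearby $a$. ∎

## 7. Proof of Theorem B

Suppose that $X,\varphi,P,P'$ exist. Write $d=d_\pm$, $f=H^d$, $\psi=\varphi^d$ and $\Lambda=\Lambda_{a,b}$.

Near each $z\in\Lambda$ there is a topological chart $(-1,1)^2$, centred at $z$, in which $\Lambda$ is a product $C_1\times C_2$. The vertical lines over $C_1$ are local stable manifolds, and the horizontal lines over $C_2$ are local unstable manifolds [20]. For all but finitely many periodic points $z$, both $C_1$ and $C_2$ accumulate at $0$ from both sides [19].

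Choose an $f$-orbit $Q\subset\Lambda$ consisting of such points and continuing an unordered orbit. Let $q$ be its period.

**Step 1: fibres.** *For $z\in Q$, the fibre of $P$ through $z$ is $\{z\}$. The fibre through any point of $W^s(z)\cup W^u(z)$ is contained in an arc.*

Let $K$ be a continuum in the chart at $z$. Suppose the interior of its first projection meets $C_1$. Then $K$ meets the local stable manifolds of all points in a nonempty open subset of $\Lambda\cap W^u_{\rm loc}(z)$. Such a subset has forward entropy $h_0$, and forward orbits on the same local stable manifold approach each other uniformly. Hence $h(f,K)>0$. Likewise, if the interior of the second projection meets $C_2$, then $h(f^{-1},K)>0$.

Let $w\in W^s(z)$. Since $f$ permutes the fibres, we may iterate and assume that $w=(0,v)$, with $C_2$ meeting both $(-\frac12,v)$ and $(v,\frac12)$. Let $K$ be any continuum through $w$ with zero entropy in both directions. Let $K'$ be the component of $w$ in $K\cap[-\frac12,\frac12]^2$.

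By the previous paragraph, the first projection of $K'$ is $\{0\}$. Its second projection does not reach $\pm\frac12$, and equals $\{0\}$ if $v=0$. So $K'$ misses the boundary of the square, which forces $K=K'$. Thus every such $K$ lies in $\{0\}\times[-\frac12,\frac12]$, and $K=\{z\}$ if $w=z$. Hypothesis 2 gives the claim for $W^s(z)$. The argument for $W^u(z)$ is symmetric.

**Step 2: reduction to a sphere.** Since $\Lambda$ is mixing, $W^u(z)$ meets $W^s(z')$ for all $z,z'\in Q$. So
$$Z=\bigcup_{z\in Q}\big(W^s(z)\cup W^u(z)\big)$$
is connected. A fibre that misses $Z$ cannot separate two points of $Q$. A fibre that meets $Z$ is a compact subset of an arc, so it does not separate $S^2$. Hence no point of $X$ separates two points of $P(Q)$, and no point of $P(Q)$ is a cut point.

We use Moore's theorem and cyclic element theory [24] in the following form. Let $X$ be a monotone image of $S^2$ and $x$ a non-cut point. The set of points not separated from $x$ by any single point is either $\{x\}$ or a $2$-sphere $\Sigma$. Distinct spheres of this kind share at most one point. Each component of $X\setminus\Sigma$ has a single boundary point, which is a cut point. Collapsing each component to that point defines a monotone retraction $X\to\Sigma$.

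It follows that $P(Q)$ lies in a unique such sphere $\Sigma$. This sphere is $\psi$-invariant, and the retraction commutes with $\psi$. Compose $P$ and $P'$ with the retraction, keeping their names. We obtain monotone surjections $P,P':S^2\to\Sigma$ with
$$Pf=\psi P,\qquad P'g^d=\psi P',\qquad P(\infty)=P'(\infty)=:o .$$
We still have $P^{-1}(P(z))=\{z\}$ for $z\in Q$. In particular, $P(Q)$ is an orbit of period $q$ that avoids $o$.

**Step 3: comparison of braid types.** By Youngs' theorem [25], a monotone surjection between $2$-spheres is a uniform limit of homeomorphisms. Choose homeomorphisms $k_j\to P$ and $k_j'\to P'$, adjusted slightly so that they send $\infty$ to $o$. The semiconjugacy equations give
$$\hat f_j:=k_jfk_j^{-1}\to\psi,\qquad k_j'\,g^d\,(k_j')^{-1}\to\psi$$
uniformly. By the definition of $\mathcal B_\pm$, we can then choose plane homeomorphisms $g_j$, having only braid types of $F_\pm$, such that
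$$\hat g_j:=k_j'\,g_j^d\,(k_j')^{-1}\to\psi .$$

Fix $z\in Q$. The fibre over a fixed point of $\psi^q$ near $P(z)$ is an $f^q$-invariant set close to the saddle $z$, so it equals $\{z\}$. Thus $P(z)$ is an isolated fixed point of $\psi^q$.

For large $j$, the only fixed point of $\hat f_j^{\,q}$ in a small disc about $P(z)$ is $k_j(z)$, and it has index $\pm1$. So $P(z)$ has index $\pm1$ for $\psi^q$. Consequently $\hat g_j$ has orbits $Q_j$ of period $q$ converging to $P(Q)$.

Conjugate $\hat f_j$ and $\hat g_j$ by homeomorphisms that fix $o$ and tend to the identity, so that both $k_j(Q)$ and $Q_j$ become $P(Q)$. The resulting maps converge uniformly to $\psi$ and agree with it on $P(Q)\cup\{o\}$. For large $j$, both are therefore isotopic to $\psi$ relative to this finite set.

Hence the $f$-orbit $Q$ has the braid type of an orbit of $g_j^d$, and so of an orbit of $F_+$ or $F_-^2$. This contradicts Proposition 4. ∎

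## References

1. V. Bangert, Mather sets for twist maps and geodesics on tori, *Dynamics Reported* 1 (1988).
2. J. Boroński, S. Štimac, The pruning front conjecture, folding patterns and classification of Hénon maps in the presence of strange attractors, arXiv:2302.12568.
3. P. Boyland, Topological methods in surface dynamics, *Topology Appl.* 58 (1994).
4. R. Churchill, D. Rod, Pathology in dynamical systems III: analytic Hamiltonians, *J. Differential Equations* 37 (1980).
5. P. Cvitanović, G. Gunaratne, I. Procaccia, Topological and metric properties of Hénon-type strange attractors, *Phys. Rev. A* 38 (1988).
6. A. de Carvalho, Pruning fronts and the formation of horseshoes, *Ergodic Theory Dynam. Systems* 19 (1999).
7. A. de Carvalho, T. Hall, How to prune a horseshoe, *Nonlinearity* 15 (2002).
8. A. de Carvalho, T. Hall, P. Hazard, Braid equivalence in the Hénon family I, arXiv:1506.04639.
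9. A. de Carvalho, M. Paternain, Monotone quotients of surface diffeomorphisms, *Math. Res. Lett.* 10 (2003).
10. A. Delshams, M. Gonchenko, S. Gonchenko, On dynamics and bifurcations of area-preserving maps with homoclinic tangencies, *Nonlinearity* 28 (2015).
11. H. Dullin, J. Meiss, D. Sterling, Generic twistless bifurcations, *Nonlinearity* 13 (2000).
12. Y. Ishii, Towards a kneading theory for Lozi mappings I, *Nonlinearity* 10 (1997).
13. R. MacKay, J. Meiss, Linear stability of periodic orbits in Lagrangian systems, *Phys. Lett. A* 98 (1983).
14. J. Mather, G. Forni, Action minimizing orbits in Hamiltonian systems, in *Lecture Notes in Math.* 1589 (1994).
15. T. Matsuoka, The number and linking of periodic solutions of periodic systems, *Invent. Math.* 70 (1983).
16. V. Mendoza, Proof of the Pruning Front Conjecture for certain Hénon parameters, *Nonlinearity* 26 (2013); arXiv:1112.0705.
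17. V. Mendoza, Dynamics forced by homoclinic orbits, arXiv:1412.2737.
18. J. Moser, The analytic invariants of an area-preserving mapping near a hyperbolic fixed point, *Comm. Pure Appl. Math.* 9 (1956).
19. S. Newhouse, J. Palis, Hyperbolic nonwandering sets on two-dimensional manifolds, in *Dynamical Systems*, Academic Press, 1973.
20. J. Palis, F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations*, Cambridge University Press, 1993.
21. C. L. Siegel, J. Moser, *Lectures on Celestial Mechanics*, Springer, 1971.
22. H. Solari, R. Gilmore, Relative rotation rates for driven dynamical systems, *Phys. Rev. A* 37 (1988).
23. S. Ushiki, Sur les liaisons-cols des systèmes dynamiques analytiques, *C. R. Acad. Sci. Paris* 291 (1980).
24. G. T. Whyburn, *Analytic Topology*, American Mathematical Society, 1942.
25. J. W. T. Youngs, Homeomorphic approximations to monotone mappings, *Duke Math. J.* 15 (1948).
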